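# Excess energy of a trapped dilute Fermi gas to all orders in the trap frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the finite size and interaction corrections to the energy of a harmonically trapped two-component Fermi gas from the many-body Hamiltonian. The results hold at any fixed $T/T_F>0$ for repulsive potentials, hard spheres included, whose range is small enough compared with the thermal wavelength. We prove that the energy per particle has an expansion in the squares of the trap frequencies, with an optimally truncated error at most of order $e^{-ckT/\hbar\omega}$. The leading finite size correction is therefore of order $N^{-2/3}$. We evaluate it, together with the interaction correction and their cross term.

## I. Introduction

DeMarco and Jin detected the quantum degeneracy of trapped $^{40}$K atoms through the excess of the energy per particle over $3kT$ [1]. Their data lie slightly above the ideal gas curve. Biswas, Jana and Manna [2] attributed the difference to a mean field term and to a finite size term of first order in $\hbar\omega/kT$. The latter rests on assumed shifts of the temperature and chemical potential, and neither term comes with an error estimate.

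Finite size effects in the ideal gas are well understood [3]. Interactions in a trap have been treated in mean field theory [4] and through the first few virial coefficients, whose $\omega^2$ corrections are known [5]. For the uniform gas, Seiringer proved the first order formula for the pressure [6], and the Huang–Yang term has been established for $T\ll T_F$ [7]. Gamet treated the ground state of a trapped dilute gas [8]. These variational bounds do not give the first order energy at $T\sim T_F$, which is a temperature derivative.

The local density approximation has been justified for interacting fermions, but with errors larger than the expected gradient term [9]. Csirik recently proved a gradient expansion through fourth order for noninteracting fermions [10]. The cluster expansions of Refs. [11] allow interactions, but require a small fugacity. We know of no earlier proof of a finite size expansion for an interacting Fermi gas in the degenerate regime.

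In this paper we give such a proof. Section II sets up the Brownian loop representation. In Section III we show that an expansion found at small fugacity persists throughout any domain free of Yang–Lee zeros, and that in a dilute gas such a domain reaches any prescribed fugacity. Section IV evaluates the interaction correction. Section V contains the main result, Theorem 2, and Section VI compares the corrections.

Continuation through a zero-free domain is an idea of Yang and Lee, used quantitatively by Barvinok [12]. Decoupling by Dirichlet walls is due to Glimm, Jaffe and Spencer [13].

## II. Many-body theory

As in Ref. [2], only opposite spins interact:

$$H=\sum_p\Big(-\frac{\hbar^2}{2m}\Delta_p+\frac m2\sum_{i=1}^3\omega_i^2x_{p,i}^2\Big)+\sum_{p\in\uparrow,\,q\in\downarrow}v(x_p-x_q).\tag{1}$$

The potential $v\ge0$ is radial, is bounded apart from a possible hard core, and vanishes for $|x|>R$. Its scattering length satisfies $0\le a\le R$.

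We use the grand canonical ensemble with fugacities $z=(z_\uparrow,z_\downarrow)$, mean numbers $N_\sigma$ and partition function $\Xi$. Let $kT_{F\sigma}=\hbar(6N_\sigma\omega_1\omega_2\omega_3)^{1/3}$ and $\lambda=(2\pi\hbar^2/mkT)^{1/2}$, and put

$$b_i=\frac{\hbar\omega_i}{kT},\quad s_i=b_i^2,\quad \tilde b^3=b_1b_2b_3,\quad \eta=\frac1{24}\sum_i s_i,\quad\alpha=\frac{2a}{\lambda}.\tag{2}$$

We assume $b=\max_ib_i\le1$ and study $G(s,z)=\tilde b^3\ln\Xi$. A superscript "id" means $v=0$.

In the proofs $\hbar=m=kT=1$. The trap is then $V=\frac12\|x\|^2$ with $\|x\|^2=\sum_i s_ix_i^2$, and $h_0=-\frac12\Delta+V$. Constants never depend on $s$ or on the shape of $v$. Since $v\ge0$,

$$|\Xi(z)|\le\Xi^{\rm id}(|z_\uparrow|,|z_\downarrow|)\le \exp\big[C(|z_\uparrow|+|z_\downarrow|)\tilde b^{-3}\big].\tag{3}$$

### A. Brownian loops

Let $W^t_{xy}$ be the unnormalized Brownian bridge measure. A *leg* is a path of duration one, and a $j$-loop is a closed path of $j$ legs. For $|z_\sigma|<1$ the Feynman–Kac formula gives [11,14]

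$$\Xi=\sum_n\frac1{n!}\int\prod_{p=1}^n\mu(d\gamma_p)\,e^{-\int V(\gamma_p)}\prod_{p<q}e^{-u(\gamma_p,\gamma_q)},\qquad
\mu=\sum_{\sigma,j}\frac{(-1)^{j+1}z_\sigma^j}{j}\int dx\,W^j_{xx}.\tag{4}$$

For loops of opposite spin, $u$ is the sum over pairs of legs of $\int_0^1v\,dt$. It vanishes unless two legs *collide*, that is, come within distance $R$ at the same time.

We need two elementary estimates. Let $\nu(\gamma)$ be the least number of unit balls that cover $\gamma$. For every $A$,

$$\int e^{A\nu}\,dW^t_{xy}\le C_Ae^{-|x-y|}\quad(t=\tfrac12,1),\qquad \mathbb E\,e^{A\nu}\le C_A^j\quad\text{for a $j$-loop}.\tag{5}$$

To see this, cut the path whenever it has moved a unit distance. For Brownian motion the number of cuts per unit time has all exponential moments. Each half of a centred bridge has a bounded density with respect to Brownian motion.

Next take two independent Brownian motions or loops, and a time interval of length $\tau\in[R^2,1]$. Let $S$ be the set of translations of the second path that produce a collision during this interval. Divide the interval into parts of length about $R^2$. Each part contributes a ball whose radius is $R$ plus the displacements of the two paths. Hence the volume of $S$ obeys

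$$\big(\mathbb E|S|^q\big)^{1/q}\le C_qR\tau .\tag{6}$$

### B. Cluster expansion

We use the following criterion [14]. Let $\mu$ be a complex measure and $-1\le f\le0$ a symmetric function. Suppose that

$$\int|f(x,y)|e^{A(y)}d|\mu|(y)\le A(x),\qquad \int e^Ad|\mu|<\infty .$$

Then $\sum_n\frac1{n!}\int\prod(1+f)\,d\mu^n$ is the exponential of an absolutely convergent sum over connected graphs. That sum is dominated by the sum over trees with weights $|f|$, and the trees rooted at $x$ sum to at most $e^{A(x)}$.

Put $|\gamma|=j+\nu(\gamma)$ and $f=e^{-u}-1$. By (5), there is $r\in(0,\frac14)$, depending only on $\max(R,1)$, with the following property. For $|z_\sigma|\le r$, the loops that meet a given ball of radius $1+R$ satisfy $\int e^{2|\gamma|}d|\mu|\le1$.

The criterion then applies to $e^{|\gamma|}|\mu|$ with $A=|\gamma|$. It gives

$$\ln\Xi=\int\Psi(d\mathbf w)\,e^{-\int V(\mathbf w)},\qquad\int_{\mathbf w\text{ meets a given unit ball}}e^{|\mathbf w|}\,d|\Psi|\le1 .\tag{7}$$

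Here $\mathbf w$ is a cluster of loops linked by collisions, and $|\mathbf w|=\sum_p|\gamma_p|$. The measure $\Psi$ is translation invariant and independent of the trap. The bound also holds if the interaction is switched off in part of space. We write $D_r=\{|z|\le r\}$.

## III. Finite size effect

### A. Small fugacity

Write $\Psi=d\bar x\,\Psi_0$, where $\bar x$ is the time-averaged centre of the $n$ legs of the cluster. Then

$$\int V(\mathbf w)=nV(\bar x)+\sum_i s_iQ_i,\qquad Q_i=\frac12\sum_p\int(\gamma_{p,i}-\bar x_i)^2dt\le C|\mathbf w|^3 .$$

The integral over $\bar x$ is Gaussian, as in the harmonic regularization of virial coefficients [15]. Therefore

$$G(s,z)=\int\Psi_0(d\mathbf w)\,(2\pi/n)^{3/2}\,e^{-\sum_i s_iQ_i}.\tag{8}$$

By (7), $\int e^{|\mathbf w|}d|\Psi_0|\le C$. Hence $|\partial_s^kG|\le C^{|k|+1}(3|k|)!$ on $D_r^2$.

For functions on a fixed box we introduce the Gevrey norms

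$$\|f\|_\rho=\sup_k\frac{\|\partial^kf\|_\infty}{\rho^{|k|}\,|k|!^3}.\tag{9}$$

We call a family of functions *regular* if it is bounded in one of these norms. Thus $G$ is regular in $s$, uniformly on $D_r^2$.

### B. Continuation to the degenerate regime

Gorny's inequality [16] states that on a fixed interval, for $0<j<k$,

$$\|f^{(j)}\|_\infty\le(Ck/j)^j\,\|f\|_\infty^{1-j/k}\big(\|f^{(k)}\|_\infty+k!\,\|f\|_\infty\big)^{j/k}.\tag{10}$$

Apply it to each variable in turn with $k=pj$, where $p$ is large and fixed, and use $(pj)!^{1/p}\le p^jj!$. It follows that for all $\rho$ and $\theta\in(0,1)$ there is a $\rho'$ such that

$$\|f\|_{\rho'}\le C\|f\|_\infty^{1-\theta}\|f\|_\rho^\theta .\tag{11}$$

**Lemma.** Let $D\supset D_r$ be a bounded simply connected domain, let $E\subset D$ be compact, and let $f$ be holomorphic on $D^2$.

(a) There is $\theta_0(D,E,r)>0$ such that for $0<\theta\le\theta_0$,

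$$\sup_{E^2}|f|\le C\big(\sup_{D^2}|f|\big)^{1-\theta}\big(\sup_{D_r^2}|f|\big)^\theta .\tag{12}$$

(b) Let $f$ also depend on $s$, with $f(s,0)=0$ and $\operatorname{Re}f\le C$ on $D^2$. If $f$ is regular in $s$ uniformly on $D_r^2$, then it is regular uniformly on $E^2$.

*Proof.* Map $D$ conformally onto the unit disc, fixing the origin. Expand $f=\sum_nc_nw^n$ in the two new variables. The image of $D_r$ contains a disc of radius $r_1$, and that of $E$ lies in a disc of radius $r_2<1$. Choose $\theta_0$ so that $r_2r_1^{-\theta_0}<1$.

For (a), take the weighted geometric mean of the two Cauchy estimates for $c_n$ and sum.

For (b), Carathéodory's inequality gives $\|c_n\|_\infty\le2C$, and Cauchy's gives $\|c_n\|_\rho\le C'r_1^{-|n|}$. By (11), $\|c_n\|_{\rho'}\le C''r_1^{-\theta_0|n|}$. The series therefore converges in this norm on $E^2$. ∎

**Theorem 1.** Let $v$ have any strength and any finite range. Let $D\ni0$ be a bounded simply connected domain, and suppose that $\Xi\neq0$ on $D^2$ for all $s\in(0,s_0]^3$. Then $G$ is regular in $s$ on $[0,s_0]^3$, uniformly on compact subsets of $D^2$. Its Taylor polynomial $G_k$ at $s=0$, of degree less than $k$, satisfies

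$$|G-G_k|\le C^{k+1}k!^2\,b^{2k},\qquad \min_k|G-G_k|\le Ce^{-c/b}.\tag{13}$$

*Proof.* Decrease $r$ so that $D_r\subset D$. Part (b) of the lemma applies by (3) and (8). Taylor's theorem gives the first bound in (13), and $k\approx c/b$ gives the second. ∎

### C. Absence of zeros in the dilute gas

Fix $z_0>0$. From now on $D$ and $D^+$ are the complex neighbourhoods of $[0,z_0]$ of radii $\frac14$ and $\frac12$, and $R\le1$.

**Proposition 1.** For $0<\varepsilon\le\frac16$ there is $R_0(z_0,\varepsilon)>0$ such that for $R\le R_0$, $\Xi$ has no zeros in $D^2$ and

$$|G-G^{\rm id}|\le CR^{1-3\varepsilon}\quad\text{on }D^2.\tag{14}$$

*Proof.* **Step 1: polymers.** Tile space with cubic blocks of side $L\ge4$. Let $B$ be a finite set of blocks and $F$ a finite set of faces. Define $\Xi(B,F)$ by putting Dirichlet walls on all faces outside $F$, and by letting the interaction act only while the $\uparrow$ particle is in a block of $B$. Set

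$$m(B,F)=\frac{\Xi(B,F)}{\Xi(\emptyset,F)},\qquad\zeta(B,F)=\sum_{B'\subset B,\;F'\subset F}(-1)^{|B\setminus B'|+|F\setminus F'|}\,m(B',F').$$

The denominator is a free fermion determinant and has no zeros in $(D^+)^2$.

The support of a block consists of itself and its 26 neighbours. The support of a face consists of its two blocks. Both $m$ and $\zeta$ factorize over sets with disjoint supports, because walls then separate these sets.

Möbius inversion therefore writes $m$ as the partition function of a hard-core polymer gas. Its polymers are the sets $X=B\cup F$ that are connected through overlapping supports, and their activities are $\zeta(X)$. These vanish if $B=\emptyset$.

By the criterion of Section II B with $A=|X|$, there is an absolute constant $\tau_0$ such that the bounds $|\zeta(X)|\le e^{-\tau_0|X|}$ imply $m\ne0$ and

$$|\ln m|\le\sum_X|\zeta(X)|e^{|X|}.$$

In the remaining steps, constants may depend on $z_0$, $\varepsilon$ and $L$ unless called absolute.

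**Step 2: a local bound on $(D^+)^2$.** Fix $B\ne\emptyset$ and $F'$. Let $Y$ be the closed 1-neighbourhood of the blocks in $B$, and let $d(x)=\operatorname{dist}(x,Y)$. Legs that miss $Y$ do not interact.

Let $K=e^{-h_0}$ with the walls, and let $K'$ be the same operator with paths killed on $Y$. Put $\Gamma_\sigma=(1+z_\sigma K')^{-1}$. Summing in (4) over the legs that miss $Y$ gives, for $B'\subset B$,

$$m(B',F')=\prod_\sigma\frac{\det(1+z_\sigma K')}{\det(1+z_\sigma K)}\sum_{n_\uparrow,n_\downarrow}z_\uparrow^{n_\uparrow}z_\downarrow^{n_\downarrow}I_n(B'),$$

$$I_n(B')=\frac1{n_\uparrow!\,n_\downarrow!}\int e^{-u_{B'}}\prod_\sigma\det\big[\Gamma_\sigma(\gamma_p(1),\gamma_q(0))\big]\prod_pW'(d\gamma_p).\tag{15}$$

Here $u_{B'}$ is the total interaction in $B'$. The measure $W'$ is Wiener measure on legs that meet $Y$, weighted by the trap and killed at the walls. The identity holds at small $z$, and the bounds below extend it to $(D^+)^2$ by analyticity.

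Since $0\le K'\le1$, we have $\|\Gamma_\sigma\|\le2$. The kernel of $K'$ is dominated by the free heat kernel, so conjugation by $e^{\kappa e\cdot x}$, with $|e|=1$, changes $K'$ by $O(\kappa)$ in norm. For small $\kappa\le1$ the conjugated $\Gamma_\sigma$ thus stays bounded [17]. The identity $\Gamma=1-zK'+z^2K'\Gamma K'$ then yields

$$|\Gamma_\sigma(x,y)|\le\bar\Gamma(x,y)=\delta(x-y)+Ce^{-\kappa|x-y|}.\tag{16}$$

Let $\Delta_g$ be the operator obtained by integrating $W'$ against a weight $g=\exp[-\int\varphi(t,\gamma(t))dt]$ with $\varphi\ge0$. We claim that its trace norm satisfies

$$\|\Delta_g\|_1\le C|B|.\tag{17}$$

Split each leg at time $\frac12$, according to whether its first half meets $Y$. This gives $\Delta_g=A_1A_2+A_3A_4$, where the half legs in $A_1$ and $A_4$ meet $Y$. By (5), these two kernels are at most $Ce^{-|x-y|-2d(x)-2d(y)}$, and the other two are at most $Ce^{-|x-y|}$. Each of $A_1e^d$, $e^{-d}A_2$, $A_3e^{-d}$ and $e^dA_4$ therefore has squared Hilbert–Schmidt norm at most $C|B|$. This proves (17).

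Taking $g=1$ bounds the determinant ratio in (15) by $e^{C|B|}$.

Now let $\bar W\ge W'$ be the same leg measure without walls. By (5), its kernel satisfies $\bar\Delta(x,y)\le C_0e^{-|x-y|-d(x)}$. On configurations of $n=n_\uparrow+n_\downarrow$ legs define the positive measure

$$\mathcal Q=\frac{w^{n}}{n_\uparrow!\,n_\downarrow!}\prod_\sigma\operatorname{per}\big[\bar\Gamma(\gamma_p(1),\gamma_q(0))\big]\prod_p\bar W(d\gamma_p),$$

where $\operatorname{per}$ is the permanent. The cycle expansion gives each spin the total mass $\exp\sum_k\frac{w^k}{k}\operatorname{tr}(\bar\Delta\bar\Gamma)^k$. Moreover $(\bar\Delta\bar\Gamma)^k(x,x)\le C^ke^{-d(x)}$. For small fixed $w$ the total mass thus lies between 1 and $e^{C|B|}$, and this remains true if $C_0$ is doubled.

Let $P_B$ be the probability, under normalized $\mathcal Q$, that a collision occurs in every block of $B$. The alternating sum of $e^{-u_{B'}}$ over $B'\subset B$ equals $\prod_{c\in B}(e^{-u_c}-1)$, which vanishes outside this event. Hence

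$$\Big|\sum_{B'}(-1)^{|B\setminus B'|}I_n(B')\Big|\le w^{-n}e^{C|B|}P_B .$$

A second bound uses the Pauli principle. Suppose $n_\uparrow\ge n_\downarrow$; the other case is symmetric. For fixed $\downarrow$ legs, $e^{-u_{B'}}$ is a product of weights $g$ over the $\uparrow$ legs. The $\uparrow$ integral is then the trace of the $n_\uparrow$-th exterior power of $\Gamma_\uparrow\Delta_g$. By (17) its modulus is at most $(C|B|)^{n_\uparrow}/n_\uparrow!$. Bounding the $\downarrow$ integral by the permanent gives, for every $A$,

$$|I_n(B')|\le w^{-n}e^{-An}e^{C_A|B|}.$$

Take the geometric mean of the two bounds with weights $1-\varepsilon$ and $\varepsilon$. For large $A$ the sum over $n$ converges, and

$$|\zeta(B,F)|\le2^{|F|}e^{C|B|}P_B^{1-\varepsilon}\quad\text{on }(D^+)^2.\tag{18}$$

**Step 3: the collision probability.** Let $x_c$ be the centre of a block $c\in B$. We show that

$$P_B\le CR\,e^{-\|x_c\|},\qquad P_B\le e^{(C-M)|B|}\ \ \text{if }R\le R_M,\tag{19}$$

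where $M$ is arbitrary and $C$ is independent of $M$.

The two spins are independent under $\mathcal Q$. By the cycle expansion, the $k$-leg correlation measure of one spin is $w^k\operatorname{per}[\hat\Gamma]\prod\bar W$, where

$$\hat\Gamma=\sum_{l\ge0}w^l\,\bar\Gamma(\bar\Delta\bar\Gamma)^l\le\delta(x-y)+Ce^{-\kappa|x-y|/2}.$$

So the one-leg measure is dominated by a multiple of the sum of the 1-loop and free Wiener measures. For a leg that meets $c$, the inequality $V\ge\|x\|-\frac12$ gives $e^{-\int V}\le Ce^{2\nu-\|x_c\|}$. Integrate over the translations of both legs, and use (5), (6) and Cauchy–Schwarz. The expected number of colliding pairs in $c$ is at most $CRe^{-\|x_c\|}$, which proves the first bound.

For the second, call a leg long if its diameter exceeds $\ell$. Multiply $\bar W$ by $e^{54M\nu}$ on long legs. By (5), this at most doubles $C_0$ if $\ell=\ell(M)$ is large.

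A unit ball is within distance 1 of at most 27 blocks. If half the blocks of $B$ are within distance 1 of a long leg, then $\sum_{\rm long}\nu\ge|B|/54$. By Chebyshev's inequality this has probability at most $e^{(C-M)|B|}$.

Otherwise, $B$ contains $k\ge c_\ell|B|$ blocks, at mutual distances above $2\ell+2$, each with a collision of two short legs. Legs belonging to different blocks are disjoint, so the off-diagonal delta functions in $\operatorname{per}[\hat\Gamma]$ vanish. A permanent is at most the product of its row sums, so

$$\operatorname{per}[\hat\Gamma]\le\prod_p\big[\delta(\gamma_p(1)-\gamma_p(0))+C_\ell\big].$$

The integral factorizes over the blocks and is at most $(C_\ell R)^k$. There are at most $2^{|B|}$ choices of blocks. For small $R$ this case has probability at most $e^{-M|B|}$, which proves (19).

**Step 4: decay in $|F|$ on $D_r^2$.** By (7), $\ln m(B',F')$ is an integral over clusters that contain at least two loops, meet a block of $B'$, and meet no face outside $F'$.

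A cluster is covered by a connected family of at most $|\mathbf w|$ unit balls. Walk around a spanning tree of this family and cut the walk every $L$ steps. This shows that the cluster meets at most $(1+|\mathbf w|/L)/\kappa_0$ faces, with $\kappa_0>0$ absolute.

Expand the exponential. The alternating sum over $F'\subset F$ keeps only those families of clusters that together meet exactly the faces in $F$. Its modulus is therefore at most

$$e^{-\kappa_0L|F|}\exp\Big(\int_{\mathbf w\text{ meets }B}e^{L+|\mathbf w|}\,d|\Psi|\Big).$$

By (7),

$$|\zeta(B,F)|\le e^{C|B|-\kappa_0L|F|}\quad\text{on }D_r^2.\tag{20}$$

**Step 5: choice of constants.** Apply (12) on $D^+$ to (18) and (20), with $E=\bar D$ and $\theta=\min(\theta_0,\varepsilon)$. This $\theta$ does not depend on $L$. On $D^2$,

$$|\zeta(B,F)|\le e^{C|B|}\big(2e^{-\theta\kappa_0L}\big)^{|F|}P_B^{1-2\varepsilon}.$$

First choose $L$ so that $2e^{-\theta\kappa_0L}\le e^{-\tau_0}$. Then use the two bounds (19) with exponents $1-3\varepsilon$ and $\varepsilon$, and choose $M$ large. For $R\le R_M$ and any $c\in B$,

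$$|\zeta(X)|\le R^{1-3\varepsilon}e^{-\|x_c\|/2}e^{-\tau_0|X|}.\tag{21}$$

Since $\sum_ce^{-\|x_c\|/2}\le C\tilde b^{-3}$, Step 1 gives $|\ln m|\le CR^{1-3\varepsilon}\tilde b^{-3}$.

Finally let $B$ and $F$ exhaust all blocks and faces. The Taylor coefficients of $\Xi(B,F)$ converge by dominated convergence, and (3) holds uniformly. Thus $m\to\Xi/\Xi^{\rm id}$ locally uniformly, which proves the proposition. ∎

Theorem 1 now applies to the dilute gas with $s_0=1$, with constants independent of $R$.

## IV. Evaluation of the interaction correction

Let $\rho_j(x)=e^{-jh_0}(x,x)$. The exact ideal density $\rho_\sigma$ is the analytic continuation of $\sum_j(-1)^{j+1}z_\sigma^j\rho_j$. Put $J=\tilde b^3\lambda^3\int\rho_\uparrow\rho_\downarrow\,dx$.

**Proposition 2.** There is $\delta>0$ such that for small $R$ and $z\in[0,z_0]^2$,

$$|G-G^{\rm id}+\alpha J|\le CR^{1+\delta}.\tag{22}$$

*Proof.* We first obtain the error $R^{6/5}$ on $D_r^2$, decreasing $r$ if necessary. It suffices to bound each error by $C^nR^{6/5}\tilde b^{-3}$, where $n$ is the number of legs. The factor $\tilde b^{-3}$ comes from integrating the trap weight of one loop over its translations.

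*Three or more loops.* Every tree on at least three vertices contains two adjacent edges. The rest of the tree sums to at most $\exp(|\gamma_1|+|\gamma_2|+|\gamma_3|)$. Applying (6) to both edges, with (5) and Hölder's inequality, gives a contribution $O(R^2)$.

*Two loops.* Let them have $j$ and $l$ legs. Divide the unit time into equal intervals of length $\tau\approx R^{1/2}$. A *piece* $\pi$ consists of one leg of each loop and one interval. Then $u=\sum_\pi u_\pi$, and

$$0\le\sum_\pi(1-e^{-u_\pi})-(1-e^{-u})\le\sum_{\pi\ne\pi'}\mathbf 1[\text{collisions in }\pi\text{ and in }\pi'].$$

Integration over the relative translation turns the indicator into $|S_\pi\cap S_{\pi'}|$.

Subdivide the intervals into parts of length about $R^2$ with midpoints $t$, and put $\varrho=R^{1-1/120}$. No leg moves more than $\varrho$ within a part, except on an event whose probability is at most $C_p(j+l)R^p$ for every $p$. That event is negligible by (6). Outside it, $S_\pi$ is covered by balls of radius $3\varrho$ around the relative positions $y_\pi(t)$.

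Let $e(t)=\operatorname{dist}(t,\tau\mathbb Z)$. For $\pi\ne\pi'$, the two times are at least $e(t)+e(t')$ apart along one of the loops. The Gaussian vector $y_\pi(t)-y_{\pi'}(t')$ therefore has density at most $C[e(t)e(t')]^{-3/4}$. Summing over pieces and midpoints gives

$$C(jl)^2\varrho^6\big(R^{-2}\tau^{-3/4}\big)^2\le C(jl)^2R^{6/5}.$$

*One piece.* By cyclic invariance, all $jl/\tau$ pieces contribute equally. The factor $jl$ cancels the factor $1/jl$ from $\mu$. One piece contributes

$$\int dx\,dy\;\mathbb E\big[(1-e^{-\int_0^\tau v})\,\Theta\big].$$

Here $\gamma$ and $\gamma'$ are free Brownian motions started at $x$ and $y$. The weight $\Theta$ is their trap weight up to time $\tau$, multiplied by $e^{-(j-\tau)h_0}(\gamma(\tau),x)\,e^{-(l-\tau)h_0}(\gamma'(\tau),y)$.

For times $t\ge\frac12$, Mehler's formula bounds $e^{-th_0}(x,x')$ and its first derivatives by $Ce^{-c\|x+x'\|^2}$. Put $\xi=\sqrt\tau+\operatorname{diam}\gamma+\operatorname{diam}\gamma'$. On the collision event,

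$$|\Theta-\rho_j(x)\rho_l(x)|\le C\xi e^{C\xi}e^{-\|x\|}.$$

By (6), replacing $\Theta$ by $\rho_j(x)\rho_l(x)$ costs $O(R\tau^{3/2})\tilde b^{-3}$.

It remains to integrate $\psi(\tau,y)=1-\mathbb E_ye^{-\int_0^\tau v}$ over the relative coordinate; compare Ref. [18]. Let $\phi$ solve $(-\Delta+v)\phi=0$ with $\phi\to1$ at infinity. Then $\int v\phi=4\pi a$ and $0\le1-\phi\le\min(1,R/|y|)$. Since $\partial_\tau\psi=(\Delta-v)\psi+v$, we have exactly

$$\int\psi\phi\,dy=4\pi a\tau.$$

For a hard core this follows by monotone approximation. For $|y|>R$, the hitting probability of a ball gives $\psi\le(R/|y|)\operatorname{erfc}[(|y|-R)/2\sqrt\tau]$. Hence $\int\psi\,dy=4\pi a\tau+O(R^2\sqrt\tau)$.

After division by $\tau$, both errors are $O(R^{5/4})$. As $4\pi a=\alpha\lambda^3$, this proves the bound $CR^{6/5}$ on $D_r^2$.

*Continuation.* On $D$ the spectral theorem gives $|\rho_\sigma|\le C\rho_1$, so $J$ is bounded. By (14), the left side of (22) is at most $CR^{1-3\varepsilon}$ on $D^2$. Apply (12) with $E=[0,z_0]$, and choose $3\varepsilon=\theta_0/10$. The resulting exponent is at least $1+\theta_0/10$. ∎

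Mehler's formula also gives, at small $z$,

$$J=\sum_{j,l\ge1}(-1)^{j+l}z_\uparrow^jz_\downarrow^l\prod_i\left[\frac{b_i^3/8}{\sinh\frac{jb_i}2\,\sinh\frac{lb_i}2\,\sinh\frac{(j+l)b_i}2}\right]^{1/2}.\tag{23}$$

Each factor is analytic and bounded for $s_i$ within $c/(j+l)^2$ of $[0,1]$. So $J$ is regular on $D_r^2$, and by the lemma on compact subsets of $D^2$.

Write $f_j=-\mathrm{Li}_j(-z_\sigma)$ and $\partial_\sigma=z_\sigma\partial/\partial z_\sigma$. Expanding in $s$ and continuing in $z$, we find

$$G^{\rm id}=\sum_\sigma(f_4-\eta f_2)+O(\eta^2),\qquad J=h-\eta\,\mathcal Dh+O(\eta^2),\tag{24}$$

where $\mathcal D=\partial_\uparrow^2+\partial_\uparrow\partial_\downarrow+\partial_\downarrow^2$ and

$$h(z_\uparrow,z_\downarrow)=\frac4{\sqrt\pi}\int_0^\infty f_{3/2}(z_\uparrow e^{-x^2})\,f_{3/2}(z_\downarrow e^{-x^2})\,x^2dx.\tag{25}$$

For equal fugacities this is the function $h$ of Ref. [2].

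## V. Corrected excess energy

### A. Temperature derivatives

Keep $H$ and $\tilde b$ fixed, and let $\tilde G(\beta,s,z)=\tilde b^3\ln\operatorname{Tr}\big(z_\uparrow^{\hat N_\uparrow}z_\downarrow^{\hat N_\downarrow}e^{-\beta H}\big)$ for $\beta\in[\frac12,1]$. Restrict $z$ to a compact positive box.

By scaling, $\tilde G=\beta^{-3}G(\beta^2s,z)$ for a potential of range $R/\sqrt\beta$ and scattering length $a/\sqrt\beta$. All the preceding bounds are therefore uniform in $\beta$. Since $\tilde G$ is holomorphic in $z$, it is jointly regular in $(s,\ln z)$.

We next bound its $\beta$-derivatives uniformly in $s$. Equation (3), used at $\beta/2$, gives $\langle e^{\beta H/2}\rangle\le\exp(C\tilde b^{-3})$. As $H\ge0$, the cumulants of $H$ obey $|\partial_\beta^k\tilde G|\le C_k\tilde b^{-3k}$.

To remove the powers of $\tilde b$, extrapolate from tighter traps. For $2^n\ge p$ set

$$\tilde G_n=\sum_{j=1}^p(-1)^{j+1}\binom pj\,\tilde G\big(\beta,\;s+j2^{-n}(\mathbf 1-s),\;z\big),\qquad\mathbf 1=(1,1,1).$$

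The difference $\tilde G-\tilde G_n$ is a $p$-th finite difference in $s$, so it is $O(2^{-pn})$. Every trap in the sum has $s_i\ge2^{-n}$, so $|\partial_\beta^{2k}\tilde G_n|\le C2^{3kn}$. By (10),

$$|\partial_\beta^k(\tilde G_{n+1}-\tilde G_n)|\le C2^{(3k-p)n/2}.$$

Taking $p=3k+2$ and summing over $n$ gives $|\partial_\beta^k\tilde G|\le C_k$.

The derivative $\partial_\beta\tilde G$ at $\beta=1$ is also regular. Indeed, the difference quotients with steps $2^{-n}$ and $2^{-n-1}$ differ by $O(2^{-n})$ in the supremum norm, and by $O(2^n)$ in a norm (9). By (11) with $\theta<\frac12$, these differences are summable in another norm (9).

Finally consider

$$\mathcal E=\tilde G-\beta^{-3}G^{\rm id}(\beta^2s,z)+\alpha\beta^{-7/2}J(\beta^2s,z).$$

It is $O(R^{1+\delta})$ by (22), and all its $\beta$-derivatives are bounded. By (10) with large $k$, $\partial_\beta\mathcal E=O(R^{1+\delta})$ for a smaller $\delta>0$. Decreasing $\delta$ once more, (11) gives the same bound for all $(s,\ln z)$-derivatives of $\mathcal E$ and $\partial_\beta\mathcal E$ at $\beta=1$.

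### B. Energy at given particle numbers

From now on the functions $f_j$ and $h$ are evaluated at the ideal fugacities, defined by $f_3(z_\sigma)=(T_{F\sigma}/T)^3/6$. Put

$$\mathcal L=3\sum_\sigma\frac{f_3}{f_2}\,\partial_\sigma,\qquad q=\sum_\sigma\frac{f_1}{f_2}\,\partial_\sigma h-\mathcal Dh .$$

Let $U=\langle H\rangle$ and $N=N_\uparrow+N_\downarrow$. The relative excess energy is $\mathcal X=U/(3NkT)-1$.

**Theorem 2.** For any $0<t_0<t_1$ there are positive constants $R_0,\delta,c,C$ with the following property. Suppose that $R\le R_0\lambda$, $t_0\le T/T_{F\sigma}\le t_1$, and $\hbar\omega_i\le kT$.

At fixed $v$, $T$ and $T/T_{F\sigma}$, the excess energy $\mathcal X$ is a regular function of $(b_1^2,b_2^2,b_3^2)\in[0,1]^3$. Its Taylor series at zero obeys (13), so optimal truncation leaves an error of at most $Ce^{-c/b}$, whatever the anisotropy. In particular,

$$\mathcal X=\mathcal X_0+\eta\,\mathcal X_1+O(\eta^2),\tag{26}$$

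where $\mathcal X_0$ and $\mathcal X_1$ do not depend on the trap and are given by

$$\mathcal X_0=\frac{3\sum_\sigma f_4+\alpha\,(\mathcal L-\frac72)\,h}{3\sum_\sigma f_3}-1+O\big((R/\lambda)^{1+\delta}\big),\tag{27}$$

$$\mathcal X_1=\frac{\sum_\sigma\big(3f_1f_3/f_2-f_2\big)+\alpha\,(\mathcal L-\frac32)\,q}{3\sum_\sigma f_3}+O\big((R/\lambda)^{1+\delta}\big).\tag{28}$$

*Proof.* The true fugacities solve

$$\partial_\sigma G=n_\sigma,\qquad n_\sigma=\tilde b^3N_\sigma=(T_{F\sigma}/T)^3/6.$$

For the ideal gas the solutions stay in a compact positive box as $s$ ranges over $[0,1]^3$. The Hessian of $G^{\rm id}$ in $\ln z$ is diagonal, with entries $\tilde b^3\operatorname{tr}[z_\sigma K(1+z_\sigma K)^{-2}]\ge c$, where $K=e^{-h_0}$.

Choose $z_0$ beyond this box. By Section V A, $G-G^{\rm id}=O(R)$ together with its derivatives. For small $R$ there is thus a solution within $O(R)$ of the ideal one, and it is unique by strict convexity.

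Gevrey classes are closed under composition and under solving nondegenerate implicit equations [19]. Hence $\tilde b^3U/kT=-\partial_\beta\tilde G|_{\beta=1}$ is regular in $s$ at fixed $n_\sigma$. It is symmetric in the three axes, so its linear term is a multiple of $\eta$. This proves (26).

For the coefficients, write $\tilde b^3U/kT=\partial_\beta\Phi|_{\beta=1}$, where

$$\Phi=\sup_z\Big(\sum_\sigma n_\sigma\ln z_\sigma-\tilde G\Big).$$

Dropping $\mathcal E$ and terms of second order in $\alpha$ changes $\mathcal X_0$ and $\mathcal X_1$ by $O(R^{1+\delta})$. Insert (24) and expand about the ideal maximizer, where $f_3(z_\sigma)=\beta^3n_\sigma$. This gives

$$\Phi=\Phi^{\rm id}_{s=0}+\alpha\beta^{-7/2}h+\eta\beta^{-1}\sum_\sigma f_2+\alpha\eta\,\beta^{-3/2}q+\dots$$

The first term of $q$ arises from the two fugacity shifts,

$$\delta\ln z_\sigma=\frac{\alpha\,\partial_\sigma h+\eta f_1}{f_2}\qquad(\beta=1).\tag{29}$$

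Along the ideal solution, $\beta\,d/d\beta$ acts on functions of $z$ as $\mathcal L$. Differentiating $\Phi$ at $\beta=1$ gives (27) and (28). ∎

## VI. Comparison of the corrections

**Finite size.** In terms of either particle number,

$$\eta=\frac{\sum_i\omega_i^2}{24\,(\omega_1\omega_2\omega_3)^{2/3}}\,\frac{(T_{F\sigma}/T)^2}{(6N_\sigma)^{2/3}}.$$

The numbers $j!f_j$ are the moments of a positive measure, so $f_1f_3\ge\frac23f_2^2$ by Cauchy–Schwarz. The ideal part of $\mathcal X_1$ is therefore positive, and so is $\mathcal X_1$ for small $R_0$. The thermodynamic limit is thus approached at exactly the rate $N^{-2/3}$.

The equilibrium energy contains no term of first order in $\hbar\omega/kT$, in contrast to Eq. (15) of Ref. [2]. A bias in a fitted temperature would be a property of the measurement, which we have not modelled. For $z_\sigma\to0$ the ideal coefficient tends to $\frac23$, in agreement with the energy $\sum_i\frac12\hbar\omega_i\coth(b_i/2)$ of one oscillator.

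**Interaction.** In the units of (27), the mean field interaction energy is $\alpha h$. The actual correction is $\alpha(\mathcal L-\frac72)h$, because the occupation numbers readjust at fixed $T$ and $N_\sigma$. For equal populations the ratio of these two expressions tends to $\frac52$ as $z\to0$ and to 1 as $z\to\infty$. Equation (29) also shows that repulsion raises the chemical potential.

**Magnitudes.** Take the $^{40}$K parameters quoted in Ref. [2]: $T\approx T_F\approx0.6\,\mu$K, $\omega_\perp=2\pi\times137$ Hz, $\omega_z=2\pi\times19.5$ Hz and $a=169a_0$. Then $\alpha\approx0.05$ and $\eta\approx10^{-5}$. The small-$z$ forms of (27) and (28) give an interaction correction of about $10^{-3}$ and a finite size correction of about $7\times10^{-6}$. These are estimates only, since we have not computed $R_0$.

## VII. Conclusion

For a dilute repulsive Fermi gas at any fixed $T/T_F>0$, we have proved an exponentially accurate expansion of the excess energy in the squared trap frequencies. It is uniform in the anisotropy and includes hard spheres. Equations (26)–(28) give its leading coefficients for arbitrary spin populations.

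Theorem 1 does not require a dilute gas. At any repulsion strength, a finite size term of odd order in $\ln\Xi$ can occur only if Yang–Lee zeros obstruct the continuation from small fugacity.

Our constants are not uniform as $T/T_F\to0$, so the shell regime $kT\lesssim\hbar\omega$ is not covered. We have also not evaluated the $a^2$ terms of $\mathcal X_0$ and $\mathcal X_1$.

## References

[1] B. DeMarco and D. S. Jin, Science **285**, 1703 (1999).

[2] S. Biswas, D. Jana and R. K. Manna, arXiv:1104.4708.

[3] J. Schneider and H. Wallis, Phys. Rev. A **57**, 1253 (1998); M. Brack and B. P. van Zyl, Phys. Rev. Lett. **86**, 1574 (2001); D. J. Toms, Ann. Phys. **320**, 487 (2005).

[4] G. M. Bruun and K. Burnett, Phys. Rev. A **58**, 2427 (1998); B. P. van Zyl, R. K. Bhaduri, A. Suzuki and M. Brack, Phys. Rev. A **67**, 023609 (2003).

[5] X.-J. Liu, Phys. Rep. **524**, 37 (2013).

[6] R. Seiringer, Commun. Math. Phys. **261**, 729 (2006).

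[7] X. Chen, J. Wu and Z. Zhang, arXiv:2505.23136; E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer, *The Huang–Yang conjecture for the low-density Fermi gas*, preprint (2025).

[8] T. Gamet, *Ground state energy of a dilute inhomogeneous Fermi gas*, preprint (2025).

[9] M. Lewin, E. H. Lieb and R. Seiringer, arXiv:1903.04046; N. Mietzsch, arXiv:2004.12746.

[10] M. A. Csirik, arXiv:2612.07447.

[11] J. Ginibre, J. Math. Phys. **6**, 238, 252, 1432 (1965); D. Brydges and P. Federbush, Commun. Math. Phys. **49**, 233 (1976).

[12] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952); A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).

[13] J. Glimm, A. Jaffe and T. Spencer, in *Constructive Quantum Field Theory*, Lecture Notes in Physics **25** (Springer, 1973).

[14] S. Poghosyan and D. Ueltschi, J. Math. Phys. **50**, 053509 (2009), Theorem 2.1 and its proof; R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

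[15] A. Comtet, Y. Georgelin and S. Ouvry, J. Phys. A **22**, 3917 (1989).

[16] A. Gorny, Acta Math. **71**, 317 (1939).

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[18] M. Kac and J. M. Luttinger, Ann. Inst. Fourier **25**, 317 (1975).

[19] H. Komatsu, Proc. Japan Acad. Ser. A **55**, 69 (1979); A. Rainer and G. Schindl, arXiv:1407.6673.
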